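\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\bZ{{\mathbb Z}}
\def\Sym{{\mathrm{Sym}}}
\def\Ga{{\Gamma_\alpha}}
\def\Gb{{\Gamma_\beta}}
\def\wa{{\widetilde\alpha}}
\def\wb{{\widetilde\beta}}
\def\eps{{\varepsilon}}

\begin{document}

\title{L-space knots with almost strong diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
We extend the Greene--Lewallen--Vafaee characterization of $(1,1)$ L-space knots to the doubly-pointed Heegaard diagrams, of any genus, that become strong when one $\alpha$ curve and one $\beta$ curve are deleted.
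The knot Floer complex of such a diagram counts bigons in an explicit union of tori.
As a corollary, the analogues of 1-bridge braids in strong L-spaces are L-space knots.

\section{Introduction.}

A rational homology sphere $Y$ satisfies $\dim \widehat{HF}(Y) \ge |H_1(Y;\bZ)|$, and it is an {\em L-space} when equality holds.
We use coefficients in $\bF=\bZ/2$ throughout, as in \cite{RR}.
A knot in an L-space is an {\em L-space knot} if some non-trivial surgery on it is again an L-space.
One would like to recognize these knots from their Heegaard diagrams.

Greene, Lewallen, and Vafaee did so in genus one.
They proved that a reduced $(1,1)$ diagram in $S^3$ or a lens space presents an L-space knot exactly when its two curves can be oriented coherently around every embedded bigon \cite[Theorem 1.2]{GLV}.
Nie then described these knots explicitly \cite{Nie}, and Lyu showed that the other $(1,1)$ knots are persistently foliar \cite{Lyu}.
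Binns and Zhou found an analogous criterion for almost L-space knots \cite{BZ}, and Lyu and Nie carried the original one to $S^1\times S^2$ \cite{LN}.
All of this work takes place in genus one, where holomorphic disks are bigons.
Our main result, Theorem \ref{thm:main}, establishes the criterion for a class of diagrams of arbitrary genus.

A Heegaard diagram is {\em strong} if it has a generator and all of its generators have the same sign \cite{LL,GL}.
We ask this of a diagram only after discarding a pair of curves.
Let $D=(\Sigma,\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g,z,w)$ be a doubly-pointed diagram of a knot $K$ in a rational homology sphere $Y$, and put $n=g-1$.
A {\em partial generator} is an $n$-tuple of points $x_k\in\alpha_k\cap\beta_{\tau(k)}$, where $\tau$ is a permutation of $\{1,\dots,n\}$.
Once the curves are oriented, it has a sign: the product of $\mathrm{sgn}(\tau)$ and the intersection signs at the $x_k$.

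\begin{defin}
The diagram $D$ is {\bf almost strong} if it has a partial generator and all of its partial generators have the same sign.
\end{defin}

\noindent
There is no condition on $\alpha_g$, $\beta_g$, $z$, or $w$.
Every $(1,1)$ diagram is almost strong, with the empty tuple as its one partial generator.
In genus two, the condition says just that $\alpha_1$ meets $\beta_1$, always with the same sign.

We convert such a diagram into a picture on tori.
For $k\le n$, choose thin open annular neighborhoods $A_k\supset\alpha_k$ and $B_k\supset\beta_k$.
Let $a_k:\Sigma\to\bR/\bZ$ be a smooth function that vanishes outside $A_k$, increases from $0$ to $1$ across $A_k$ with non-zero derivative, and equals $1/2$ on $\alpha_k$.
Define $b_k$ likewise.
We make these choices standard near the crossings: each component of $A_k\cap B_l$ is a {\em square} with coordinates $(a_k,b_l)$, and $A_k$ is fibered by transverse arcs on which all the $b_l$ are constant and along which the $\beta$ curves cross it; similarly for $B_l$.
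For a $g$-tuple $u=u_1+\dots+u_g$ of points of $\Sigma$, write $\bar a_k(u)=\sum_i a_k(u_i)$ and $\bar b_k(u)=\sum_i b_k(u_i)$.

\begin{defin}
The {\bf torus diagram} of an almost strong diagram $D$ is $(C,\Ga,\Gb,\mathbf z,\mathbf w)$, where
\[
C=\{u\in\Sym^g(\Sigma) : \bar a_k(u)=\bar b_k(u)=1/2 \textup{ for } k=1,\dots,n\},
\]
$\Ga=\bT_\alpha\cap C$, $\Gb=\bT_\beta\cap C$, and $\mathbf z$, $\mathbf w$ are the sets of tuples in $C$ that contain $z$, $w$, respectively.
\end{defin}

\noindent
We show in Section \ref{sec:torus} that $C$ is a disjoint union of oriented tori and that $\Ga$ and $\Gb$ are embedded multicurves, which inherit orientations from $\alpha_g$ and $\beta_g$.
We also explain there how to draw the torus diagram by cutting and pasting copies of $D$.
When $g=1$, it is $D$ itself.

A {\em bigon} is an immersed disk in $C$ with two convex corners, one side on $\Ga$, and the other on $\Gb$.
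Isotoping away embedded bigons that contain no basepoint, until none remains, produces a {\em reduced} torus diagram.
Following \cite{GLV}, we call it {\em coherent} if $\alpha_g$ and $\beta_g$ can be oriented so that the two sides of each embedded bigon combine into an oriented loop.
The {\em sign} of the coherent diagram is then that of $\Ga\cdot\Gb$.

\begin{thm}
\label{thm:main}
Let $D$ be an almost strong diagram of a knot $K$ in an L-space.
Then $K$ is an L-space knot if and only if the reduced torus diagram of $D$ is coherent.
Positive and negative coherence correspond to positive and negative L-space knots.
\end{thm}

\noindent
The case $g=1$ is the theorem of Greene, Lewallen, and Vafaee.
The new ingredient is a calculation of the knot Floer complex $CFK_{\mathcal R}(K)$ over the ring $\mathcal R=\bF[U,V]/(UV)$.

\begin{thm}
\label{thm:complex}
Let $D$ be an almost strong diagram of a knot $K$ in a rational homology sphere.
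Then $CFK_{\mathcal R}(K)$ is chain homotopy equivalent to the complex generated by $\Ga\cap\Gb$ whose differential counts each bigon with weight $U^{n_{\mathbf w}}V^{n_{\mathbf z}}$.
In particular, $\dim\widehat{HFK}(K)$ is the number of intersection points in the reduced torus diagram.
\end{thm}

The knots in $S^3$ with almost strong diagrams include all $(1,1)$ knots, all Berge knots, all iterated torus knots, and all satellites of the latter two kinds with $(1,1)$ patterns.
Among them are hyperbolic knots of arbitrarily large genus one bridge number and knots of arbitrarily large tunnel number.
Theorem \ref{thm:complex} also decides which closed manifolds with almost strong diagrams are L-spaces, and these include the branched double covers of almost alternating links of non-zero determinant.
See Subsection \ref{ss:range}.

We use Theorem \ref{thm:main} to produce L-space knots in every manifold with a strong diagram, such as the branched double cover of a non-split alternating link \cite{Greene}.

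\begin{thm}
\label{thm:braid}
Let $(\Sigma,\alpha,\beta)$ be a strong diagram of $Y$.
Let $\gamma\subset\Sigma$ be an embedded arc that misses $\beta_1,\dots,\beta_{g-1}$ and meets $\beta_g$ in points of a single sign.
Suppose that the generators formed with $\gamma$ in place of $\beta_g$ all have the same sign.
Close up $\gamma$ by an unknotted arc in the ball obtained by cutting the $\alpha$ handlebody along its disks.
The result is an L-space knot in $Y$.
\end{thm}

\noindent
For $g=1$, this contains the theorem that 1-bridge braids are L-space knots \cite[Theorem 1.4]{GLV}.

To prove Theorem \ref{thm:complex}, we deform the almost complex structure on $\Sym^g(\Sigma)$ until every relevant holomorphic disk lies in $C$.
The sign condition on partial generators is what keeps the accompanying 2-forms non-degenerate.
We borrow Thurston's construction of symplectic forms on fibrations \cite{Thurston}, Gompf's way of averaging almost complex structures \cite{Gompf}, and the energy bound of Ozsv\'ath and Szab\'o \cite{OS}.
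The hypersurfaces $\bar a_k=1/2$ are modeled on Perutz's vanishing cycles in symmetric products \cite{Perutz}.
The passage from Theorem \ref{thm:complex} to Theorems \ref{thm:main} and \ref{thm:braid} adapts the arguments of \cite{GLV}.
Floer homology can be computed for all knots from nice diagrams \cite{SW}, and bordered Floer homology expresses it by immersed curves in a torus \cite{HRW,Chen}.
We use neither theory: our curves are embedded, and they are read directly from the given diagram.

Section \ref{sec:torus} describes the torus diagram, Section \ref{sec:proof} proves Theorems \ref{thm:complex} and \ref{thm:main}, and Section \ref{sec:examples} contains Theorem \ref{thm:braid} and the examples.

We have not obtained a criterion for all knots.
We do not know whether every L-space knot, or every knot of tunnel number one, has an almost strong diagram.


\section{The torus diagram.}
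\label{sec:torus}

Fix an almost strong diagram $D$ with $N$ partial generators.
Theorem \ref{thm:complex} and the assertions of this section are standard when $g=1$, so we assume $n\ge1$ in their proofs.
Reindex $\beta_1,\dots,\beta_n$ so that some partial generator has $\tau=\mathrm{id}$, and choose the directions of the $b_k$ so that $da_k\wedge db_k>0$ at its points.
These choices do not change $C$.
The hypothesis on $D$ now reads
\begin{equation}
\label{eq:sign}
\mathrm{sgn}(\tau)\prod_{k\in I}\mathrm{sign}\,(da_k\wedge db_{\tau(k)})(x_k)=+1
\end{equation}
for every $I\subset\{1,\dots,n\}$, permutation $\tau$ of $I$, and points $x_k\in\alpha_k\cap\beta_{\tau(k)}$.
Indeed, any such collection extends to a partial generator by points of the chosen one.

A {\em quarter point} is a point of a square whose two coordinates lie in $\{1/4,3/4\}$.
Choose a complex structure $j$ on $\Sigma$ and a non-zero holomorphic 1-form $d\zeta$.
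After pulling them back by a diffeomorphism, we may assume that the zeros of $d\zeta$ miss the curves and the closed annuli, and that $a_k$ and $b_l$ are real affine functions of $\zeta$ near each quarter point.
Put $X=\Sym^g(\Sigma)$, $H_p=p+\Sym^{g-1}(\Sigma)\subset X$, and
\[
F=\big(\bar a_k-\tfrac12+i(\bar b_k-\tfrac12)\big)_{k=1}^n : X\longrightarrow(\bC/\bZ[i])^n .
\]
The map $F$ is continuous, it lifts to a smooth map on $\Sigma^g$, and $C=F^{-1}(0)$.
It sends $\bT_\alpha$ into the image of $i\bR^n$ and $\bT_\beta$ into the image of $\bR^n$.

\begin{lem}
\label{lem:smooth}
Near $C$, the map $F$ is a smooth submersion, and it restricts to submersions $\bT_\alpha\to i\bR^n$ and $\bT_\beta\to\bR^n$.
Hence $C$ is a closed oriented surface, and $\Ga$ and $\Gb$ are closed 1-manifolds in it that meet transversely in $\bT_\alpha\cap\bT_\beta$.
\end{lem}

\begin{proof}
A tuple in $C$ has a point in each $A_k$ and each $B_l$.
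At any one point of $\Sigma$, the non-zero covectors among the $da_k$ and $db_l$ are independent.
It follows that the $d\bar a_k$ and $d\bar b_l$ are independent along $C$ away from the diagonal.
The same reasoning applies on the two tori.

A tuple in $C$ that lies on the diagonal has at most $n$ distinct points.
They must therefore lie in the $n$ squares of a partial generator, with the double point at a quarter point.
Nearby, $F$ depends only on the $n-1$ simple points and on the midpoint, in the coordinate $\zeta$, of the other two.
It is a local diffeomorphism in these variables.
\end{proof}

Here is how to draw $C$.
Let $\Sigma_0$ be the complement of the annuli in $\Sigma$, and call the arcs of $\alpha_k\smallsetminus\bigcup_l B_l$ and $\beta_l\smallsetminus\bigcup_k A_k$ {\em edges} ($k,l\le n$).
The tuples in $C$ with exactly one point in each annulus form pieces of two kinds.
\begin{itemize}
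\item
Each partial generator $x$ gives a {\em sheet} $x+\Sigma_0$.
On it, $\Ga$, $\Gb$, $\mathbf z$, $\mathbf w$ are copies of $\alpha_g$, $\beta_g$, $z$, $w$.
\item
Suppose that $y$ is an $(n-1)$-tuple of crossings that occupies all of $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ except $\alpha_k$ and $\beta_l$.
Each pair of edges $e\subset\alpha_k$, $e'\subset\beta_l$ gives a {\em rectangle} $y+(e\times e')$.
On it, $\Ga=e\times(e'\cap\alpha_g)$ and $\Gb=(e\cap\beta_g)\times e'$.
\end{itemize}
The rest of $C$ consists of thin seams, which join the pieces by the following rule.
When a moving point reaches a curve that is already occupied, it stays on that curve, and the previous occupant leaves toward the side from which the newcomer arrived.
For $g=2$ and $N=1$, this is the usual destabilization of $D$.

By \eqref{eq:sign}, the orientation of $C$ as a fiber of $F$ agrees on each sheet with that of $\Sigma$.
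Thus, for $p$ in the interior of $\Sigma_0$, the surface $C$ meets $H_p$ transversely in $N$ positive points.

\begin{lem}
\label{lem:wind}
Orient $\Ga$ as a fiber of $F|_{\bT_\alpha}$.
Then all of its components project monotonically onto $\alpha_g$, in the same direction and with non-zero degree.
The same holds for $\Gb$ and $\beta_g$.
Every component of $\Ga$, $\Gb$, and $C$ meets a sheet.
\end{lem}

\begin{proof}
Define $P:\alpha_1\times\dots\times\alpha_n\to(\bR/\bZ)^n$ by $P_l(u)=\sum_k b_l(u_k)$.
By \eqref{eq:sign}, with suitable orientations we have $\det dP\ge0$, and $P$ induces a map of determinant $N$ on $H_1$.
The set
\[
L_l=\{u : P_m(u)=1/2 \text{ for all } m\ne l\}
\]
is a regular level set of dimension one, because the equations involve disjoint sets of variables near each solution.
Since $\det dP\ge 0$, the function $P_l$ is monotone along $L_l$.

We claim that $P_l$ is non-constant on each component of $L_l$.
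Otherwise, $P$ is constant on some component, which is then null-homologous and lifts to a circle in $\bR^n$.
If a partial generator uses a point of $\alpha_k\cap\beta_m$, then all points of $\alpha_k\cap\beta_m$ have the same sign; let $\Lambda_{mk}$ be the sign of $\partial P_m/\partial u_k$ at these points.
Put $\Lambda_{mk}=0$ in all other cases.
For $\eps>0$, every term in the permutation expansion of $\det(dP+\eps\Lambda)$ is non-negative by \eqref{eq:sign}, and the diagonal term is positive.
So $P^\eps=P+\eps\Lambda$ is a local diffeomorphism of $\bR^n$.
For small $\eps$, our circle persists as a circle on which all coordinates of $P^\eps$ but the $l$-th are constant.
That coordinate has a critical point on the circle, a contradiction.
This proves the claim.

Write points of $\bT_\alpha$ as $u+v$, with $v\in\alpha_g$.
Along $\Ga$, the velocity of $v$ is a positive multiple of $\det dP(u)$, up to an overall sign.
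If $v$ were constant on a component, then $u$ would trace a component of some $L_l$ with $P_l$ constant, because $v$ lies in at most one $B_l$.
This proves the assertions about $\Ga$, and those about $\Gb$ follow symmetrically.

Finally, take any tuple in $C$.
If two of its points lie in one $A_k$, slide them in opposite directions along their fibers until one leaves $A_k$.
The tuple now has the form $u+v$, with $u\in\alpha_1\times\dots\times\alpha_n$ and $v\notin\bigcup A_k$.
If $v\in B_l$, then $u\in L_l$.
By the claim, we can slide $v$ out of $B_l$ while moving $u$ along $L_l$ to keep $\bar b_l=1/2$.
We have followed a path in $C$ to a sheet.
\end{proof}

\begin{prop}
\label{prop:tori}
Every component of $C$ is a torus.
In each, the components of $\Ga$ are essential and homologous to one another, as are those of $\Gb$.
The intersection numbers $\Ga\cdot\Gb$ in the various tori are non-zero, have a common sign, and sum to $\pm|H_1(Y;\bZ)|$.
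\end{prop}

\begin{proof}
Let $C_0$ be a component of $C$.
The number $d=C_0\cdot H_p$ is independent of $p$, and it is positive by Lemma \ref{lem:wind}.
Taking $p$ on $\alpha_g$ and on $\beta_g$ shows that $C_0$ meets both $\Ga$ and $\Gb$.
Each component of $\Ga$ represents a combination of the $[\alpha_k]$ in $H_1(X)=H_1(\Sigma)$ in which $[\alpha_g]$ has positive coefficient, and similarly for $\Gb$.
In particular, $C_0$ is not a sphere.

We have $c_1(X)=\xi-\theta$, where $\xi$ is dual to $H_p$ and $\theta\in\Lambda^2H^1(X)$ is the intersection form of $\Sigma$ \cite{Macdonald}.
The normal bundle of $C$ is trivial, so $\chi(C_0)=d-\langle\theta,C_0\rangle$.
The class dual to $C$ is $\prod_k[d\bar a_k][d\bar b_k]$.
Both it and $\theta$ pull back from the Jacobian under the Abel--Jacobi map, which has degree one.
Multiplying them in the exterior algebra on $H^1(\Sigma)$ gives
\[
\langle\theta,C\rangle=\det\Big(\int_\Sigma da_k\wedge db_l\Big)_{k,l\le n}=N=\langle\xi,C\rangle .
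\]
Thus $\chi(C)=0$.
It follows that $C_0$ is a torus and that $\langle\theta,C_0\rangle=d$.
The components of $\Ga$ in $C_0$ are disjoint and essential, and they are oriented alike because their $[\alpha_g]$ coefficients are positive.
The same goes for $\Gb$.

The class of $\Ga\cap C_0$ in $H_1(\Sigma;\bQ)$ is $d\hat\alpha$, where $\hat\alpha$ is the unique element of $[\alpha_g]+\mathrm{span}([\alpha_1],\dots,[\alpha_n])$ that pairs trivially with $\beta_1,\dots,\beta_n$.
Define $\hat\beta$ symmetrically.
The number $\hat\alpha\cdot\hat\beta$ is a Schur complement in the intersection matrix of $D$, so it equals $\pm|H_1(Y;\bZ)|/N$.
Since $\langle\theta,C_0\rangle=d$, the map $H_1(C_0)\to H_1(\Sigma)$ multiplies intersection numbers by $d$.
Therefore $\Ga\cdot\Gb=d\,\hat\alpha\cdot\hat\beta$ in $C_0$.
The values of $d$ sum to $N$.
\end{proof}

A {\em block} is a pair of lines $(\wa,\wb)$ in the universal cover of a component of $C$ that lift components of $\Ga$ and $\Gb$, taken up to deck transformations.
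The sets $\wa\cap\wb$ partition the generators of $D$, and every bigon lifts to a single block.
By Proposition \ref{prop:tori}, there are $|H_1(Y;\bZ)|$ blocks, and the numbers $\wa\cdot\wb=\pm1$ all agree.
The generators in a block lie in a single spin$^c$ structure, and every spin$^c$ structure has a generator.
Hence blocks correspond bijectively to spin$^c$ structures on $Y$.


\section{Proof of the criterion.}
\label{sec:proof}

The complex $CFK_{\mathcal R}(K)$ is freely generated over $\mathcal R$ by $\bT_\alpha\cap\bT_\beta$, and its differential counts holomorphic Whitney disks of index one with weight $U^{n_w}V^{n_z}$ \cite{OS,OSknot}.
Only disks with $n_z=0$ or $n_w=0$ contribute.
Each spin$^c$ summand has relative gradings given by
\begin{equation}
\label{eq:gr}
\mathrm{gr}_w(x)-\mathrm{gr}_w(y)=\mu(\phi)-2n_w(\phi),\qquad
\mathrm{gr}_z(x)-\mathrm{gr}_z(y)=\mu(\phi)-2n_z(\phi)
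\end{equation}
for $\phi\in\pi_2(x,y)$.
Setting one variable to $0$ and the other to $1$ gives a complex that computes $\widehat{HF}(Y)$.

Subsections \ref{ss:J} and \ref{ss:forms} prepare the analytic data.
We prove Theorem \ref{thm:complex} in Subsection \ref{ss:confine} and Theorem \ref{thm:main} in Subsection \ref{ss:coherent}.

\subsection{Almost complex structures.}
\label{ss:J}

We need more freedom near the diagonal than \cite{OS} allows.
Let $S\subset\Sigma$ consist of $z$, $w$, and the zeros of $d\zeta$.
A neighborhood of a point $\sum m_p\,p\in X$ is a product of symmetric products, one for the cluster of $m_p$ points near each $p$.
For $p\notin S$, take as coordinates the mean of $\zeta$ on the cluster and the elementary symmetric functions, of degrees $2,\dots,m_p$, of the deviations from the mean.
For $p\in S$, take the elementary symmetric functions of a local coordinate.
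Call the means {\em free} and all other coordinates {\em rigid}.

A smooth almost complex structure $J$ on $X$ is {\em admissible} if, near each point, it has the block form $J'\oplus i$ with respect to the free and rigid coordinates at that point.
The block $J'$ may depend on all of the coordinates.
This is no condition away from
\[
\Delta=\text{diagonal}\,\cup\,\textstyle\bigcup_{p\in S}H_p .
\]
A structure in block form near one point is admissible throughout a neighborhood of it.
Indeed, when a cluster at $p\notin S$ breaks up, its rigid coordinates are related biholomorphically to the rigid coordinates of the subclusters and the differences of their means, while on a cluster at $p\in S$ the structure is standard.
An admissible $J$ lifts to a smooth almost complex structure on $\Sigma^g$, with the same block form.

Fix a positive area form $\sigma$ on $\Sigma$, and define 2-forms on $\Sigma^g$ by
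\[
\Omega=\sum_{i=1}^g\sigma(u_i),\qquad \Theta=\sum_{k=1}^n d\bar a_k\wedge d\bar b_k .
\]
Thus $\Theta$ is the pull-back by $F$ of the standard symplectic form.
Call a form $\Omega'=\Omega+d\eta+t\Theta$ on $\Sigma^g$ {\em suitable} if it is non-degenerate, $t\ge0$, and $\eta$ is pulled back from a 1-form on $X$ that vanishes near $\Delta$ and is exact on $\bT_\alpha$ and on $\bT_\beta$.
We say that $\Omega'$ {\em tames} $J$ if it tames the lift of $J$.

\begin{lem}
\label{lem:J}
Let $\Omega'$ be suitable.
\begin{enumerate}
\item
The admissible structures tamed by $\Omega'$ form a non-empty, path-connected set.
Given such a structure near a closed subset of $X$, there is a global one that agrees with it on that subset.
\item
For such a $J$, a $J$-holomorphic Whitney disk from $x$ to $y$ with domain $\mathcal D$ has $n_z,n_w\ge0$.
Its $\Omega'$-area is $\int_{\mathcal D}\sigma+e(x)-e(y)$, where the function $e$ depends only on $\eta$.
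\item
If $\Omega'$ is joined to $\Omega$ through suitable forms, then any such $J$ that is regular for the disks with $n_zn_w=0$ computes $CFK_{\mathcal R}(K)$, up to graded chain homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a point of $\Sigma^g$ over $\Delta$, the forms $d\bar a_k$, $d\bar b_k$, and $d\eta$ annihilate the rigid directions, and these are $\Omega$-orthogonal to the free ones.
So $\Omega'$ splits there as a non-degenerate form on the free directions plus a form that tames $i$ on the rigid ones.
Choosing a constant $J'$ tamed by the first summand gives a local solution.
Local solutions away from $\Delta$ are clear.

To patch them, we average as in \cite{Gompf}.
For an endomorphism $T$ with no real eigenvalue, the principal value
\[
J(T)=-\frac1\pi\int_{-\infty}^\infty(T-s)^{-1}\,ds
\]
is a complex structure: it acts by $\pm i$ on the generalized eigenspaces of $T$, according to the sign of the imaginary part of the eigenvalue.
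It depends smoothly on $T$, equals $T$ when $T^2=-1$, and is natural under linear maps that intertwine two such endomorphisms.
In particular, it preserves block forms.
Suppose that $\Omega'(v,Tv)>0$ for all $v\neq0$.
Then $T$ has no real eigenvalue, and $\Omega'$ tames $J(T)$, because $\Omega'(v,-v_s)=\Omega'(v_s,Tv_s)$ for $v_s=(T-s)^{-1}v$.
Applying $J(\cdot)$ to convex combinations of tame admissible structures proves (1).

(2) Along a $J$-holomorphic map $u$, the rigid coordinates are holomorphic functions.
The hypersurfaces $H_z$ and $H_w$ are cut out by holomorphic functions of these coordinates, which gives $n_z,n_w\ge0$.
Moreover, the points of a cluster are, up to a common smooth translation, the roots of a polynomial with holomorphic coefficients.
Hence $u$ lifts to a holomorphic map into $\Sigma^g$ from a finite branched cover of its source.
The $\Omega'$-area of $u$ means that of the lift, divided by the degree of the cover.

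The form $\Omega$ contributes $\int_{\mathcal D}\sigma$, as in \cite[\S3]{OS}.
The form $d\eta$ contributes $e(x)-e(y)$ by Stokes' theorem, where $e$ is the difference of primitives of $\eta$ on the two tori.
The form $\Theta$ contributes zero, because $F\circ u$ lifts to a map into $\bC^n$ with boundary on the Lagrangian subspaces $\bR^n$ and $i\bR^n$.

(3) The projection $\Sigma^g\to X$ is Lipschitz, so (2) bounds the energy in $X$ of the disks in each homotopy class, and Gromov compactness applies.
A non-constant holomorphic sphere, or disk with boundary on one torus, has domain $m[\Sigma]$ and, by the same calculation, area $m\int_\Sigma\sigma>0$.
It thus has $n_z=n_w=m>0$, and it cannot bubble off from disks with $n_zn_w=0$.
All of this remains true when $J$ varies over the source through tame admissible structures.
Transversality can be achieved by perturbing $J$ away from $\Delta$, where it is unconstrained and where the ends of every disk lie.

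The usual continuation maps therefore identify, up to graded homotopy equivalence over $\mathcal R$, the complexes defined by two structures tamed by the same suitable form.
Taming is an open condition, and the complex depends only on $J$.
Subdividing the path of forms, we reach $\Omega$ in finitely many steps.
This form tames the admissible structure $\Sym^g(j)$, whose small perturbations define $CFK_{\mathcal R}(K)$.
\end{proof}

\subsection{A ray of symplectic forms.}
\label{ss:forms}

Expand $\Omega^{g-m}\wedge\prod_{k\in I}d\bar a_k\wedge d\bar b_k$, where $|I|=m$.
In a non-zero term, $g-m$ of the points receive a factor of $\sigma$, and each of the others receives one $da_k$ and one $db_{\tau(k)}$, for some permutation $\tau$ of $I$.
The sign of the term is the left side of \eqref{eq:sign}.
We conclude that
\begin{equation}
\label{eq:positive}
\Omega^{g-m}\wedge\Theta^m\ge0\qquad\text{for } m=0,\dots,n,
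\end{equation}
and that $\Omega\wedge\Theta^n>0$ exactly when $n$ of the points lie in the squares of a partial generator.
Hence $\Omega+t\Theta$ is non-degenerate for all $t\ge0$.
However, it vanishes on the rectangles of $C$, and we must correct this uniformly in $t$.

Write $W_\rho=F^{-1}(\{|\cdot|\le\rho\})$ for small $\rho>0$.

\begin{lem}
\label{lem:forms}
There is a 1-form $\eta$ such that, for all $t\ge0$, the form $\Omega_t=\Omega+d\eta+t\Theta$ is suitable and is joined to $\Omega$ through suitable forms, and such that $\Omega_0$ is positive on the fibers of $F$ in $\Sigma^g$ near the preimage of $C$.
\end{lem}

\begin{proof}
Let $Z\subset C$ be the compact set over which $\Omega\wedge\Theta^n$ vanishes.
It misses the sheets and the finite set $C\cap\Delta$.
By Lemma \ref{lem:wind}, it contains no component of $C$, so there is a 1-form $\eta_C$ on $C$ that vanishes near $C\cap\Delta$ and satisfies $d\eta_C>0$ on $Z$.
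By the same lemma, we can add forms supported in the sheets, away from $\Delta$, to make $\eta_C$ exact on $\Ga$ and on $\Gb$.

By Lemma \ref{lem:smooth}, the coordinate vector fields of $\bC^n$ lift to a neighborhood of $C$ so that the imaginary ones are tangent to $\bT_\alpha$ and the real ones to $\bT_\beta$.
Flowing over the rays to the origin gives a smooth retraction $r:W_\rho\to C$ that sends these tori into $\Ga$ and $\Gb$.
The form $\eta_0=r^*\eta_C$ restricts to exact forms $dh_\alpha$ and $dh_\beta$ on the tori.
Define functions over $W_\rho$ by
\[
\Omega\wedge\Theta^n=f_0\,\Omega^g,\qquad d\eta_0\wedge\Theta^n=f_1\,\Omega^g .
\]
Shrink $\rho$ so that $\eta_0$ vanishes near $\Delta$ and $f_1>0$ wherever $f_0=0$.
Since $f_0\ge0$, compactness gives $c>0$ such that
\begin{equation}
\label{eq:fiber}
f_0+\eps f_1\ge c\,\eps\qquad\text{for all sufficiently small } \eps\ge0 .
\end{equation}

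Let $\psi$ be a function of $F$ with values in $[0,1]$, equal to $1$ near $C$ and supported in the interior of $W_\rho$.
The tori are disjoint on the support of $d\psi$, so some smooth function $h$ restricts there to $h_\alpha$ and $h_\beta$.
Put
\[
\eta_1=\psi^n\eta_0+h\,d(\psi^n),\qquad\text{so that}\qquad d\eta_1=\psi^n d\eta_0+d(\psi^n)\wedge(\eta_0-dh).
\]
We choose $h$ to vanish near $\Delta$, which misses the tori.
Then $\eta_1$ vanishes near $\Delta$, and it restricts to $d(\psi^nh_\alpha)$ and $d(\psi^nh_\beta)$ on the tori.
Furthermore, $|d\eta_1|$ is at most a constant times $\psi^{n-1}$, and $d\eta_1\wedge\Theta^n=\psi^nf_1\,\Omega^g$, because $d\psi\wedge\Theta^n=0$.

Now expand $(\Omega+\eps\,d\eta_1+t\Theta)^g$, recalling that $g=n+1$ and $\Theta^{n+1}=0$.
Only one term contains both $d\eta_1$ and $\Theta^n$, and all other terms that contain $d\eta_1$ have degree at most $n-1$ in $t$.
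By \eqref{eq:positive} and \eqref{eq:fiber}, there is a constant $c'$, independent of $t$ and of small $\eps$, such that
\begin{align*}
\frac{(\Omega+\eps\,d\eta_1+t\Theta)^g}{\Omega^g}
&\ge 1+g\,t^n(f_0+\eps\psi^nf_1)-c'\eps\,\psi^{n-1}(1+t)^{n-1}\\
&\ge 1+\eps\big(gc\,(\psi t)^n-c'(1+\psi t)^{n-1}\big)
\end{align*}
over $W_\rho$.
Elsewhere the ratio is at least $1$.
The polynomial $gc\,s^n-c'(1+s)^{n-1}$ is bounded below for $s\ge0$.
Hence there is $\eps_0>0$ such that the form is non-degenerate for all $t\ge0$ and all $\eps\in[0,\eps_0]$, and such that \eqref{eq:fiber} holds in this range.
Take $\eta=\eps_0\eta_1$.
Positivity on the fibers follows from \eqref{eq:fiber} where $\psi=1$.
\end{proof}

\subsection{Confining the disks.}
\label{ss:confine}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Fix $\Omega_t$ as in Lemma \ref{lem:forms}.
We first construct an admissible structure $J_C$ near $C$ for which $F$ is holomorphic and whose lift is tamed by $\Omega_0$ on $\ker dF$.
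Near a point of $C\smallsetminus\Delta$, take a positive complex structure on $\ker dF$ and the pull-back of $i$ on a complement.
Near a point of $C\cap\Delta$, there is exactly one rigid coordinate, and $F$ is a local diffeomorphism of the free coordinates alone; take $J'=F^*i$.
A convex combination $T$ of these local models satisfies $dF\circ T=i\circ dF$ and is tamed by $\Omega_0$ on $\ker dF$, so it has no real eigenvalue.
The averaging in the proof of Lemma \ref{lem:J} then produces $J_C$, on some $W_{2\rho}$.

We have $\Theta(v,J_Cv)=|dF(v)|^2$.
By compactness, as in \cite{Thurston}, there is a $t_0$ such that $\Omega_t$ tames $J_C$ on $W_{2\rho}$ for all $t\ge t_0$.

Since $Y$ is a rational homology sphere, two generators are joined by at most one domain with $\min(n_z,n_w)=0$.
Lemma \ref{lem:J}(2) thus gives a bound $E$, {\em independent of $t$}, on the $\Omega_t$-area of the holomorphic disks with $n_zn_w=0$.
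Choose $t\ge t_0$ so that
\[
(t-t_0)\,\pi\rho^2/4>E,
\]
and let $J$ be an admissible structure on $X$ that is tamed by $\Omega_t$ and equals $J_C$ on $W_\rho$.

We claim that every $J$-holomorphic Whitney disk $u$ with $n_zn_w=0$ lies in $C$.
Its corners do.
Let $Q$ be the component of $u^{-1}(\mathrm{int}\,W_\rho)$ that contains one corner.
Then $v=F\circ u|_Q$ is a proper holomorphic map to the open ball of radius $\rho$ in $\bC^n$, with boundary on $\bR^n\cup i\bR^n$ and a corner at the origin.
If $v$ is constant, then $Q$ is both open and closed, and the claim holds.

Otherwise, let $m(s)$ be the area of the part of $v$ in the ball of radius $s$.
The primitive $\frac12\sum(x_k\,dy_k-y_k\,dx_k)$ of the standard symplectic form vanishes on $\bR^n$ and $i\bR^n$, so Stokes' theorem and the coarea formula give $m(s)\le\frac s2\,m'(s)$.
Thus $m(s)/s^2$ is non-decreasing.
At the corner, $v$ is asymptotic to a sector whose angle is a positive odd multiple of $\pi/2$, so $m(\rho)\ge\pi\rho^2/4$.
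Now $\Omega_t=\Omega_{t_0}+(t-t_0)\Theta$, where $\Omega_{t_0}$ tames $J$ on $W_\rho$ and $\Omega_t$ tames it everywhere.
So $u$ has area at least $(t-t_0)\,m(\rho)>E$.
This contradiction proves the claim.

For a disk in $C$, the linearized Cauchy--Riemann operator preserves $TC$.
The map $dF$ identifies the quotient operator with the standard $\bar\partial$ on the strip, with values in $\bC^n$ and boundary conditions $i\bR^n$ and $\bR^n$.
This operator is invertible.
Therefore the disk has the same index and cokernel in $X$ as in $C$.
The same splitting shows that the two Maslov indices agree for every Whitney disk in $C$.
Holomorphic strips in a surface are automatically regular, and those of index one correspond bijectively, modulo translation, to bigons \cite[Chapter 12]{dSRS}.
The multiplicities $n_z$ and $n_w$ of such a disk are its total multiplicities at $\mathbf z$ and $\mathbf w$.
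So $J$ is regular for the disks in question, and its complex is the bigon complex of the torus diagram.
Lemma \ref{lem:J}(3) gives the first assertion.

Isotopies of the curves that avoid the basepoints preserve the graded homotopy type of the bigon complex; removing an innermost empty bigon amounts to cancelling its two corners \cite[Chapters 9--11]{dSRS}.
In a reduced diagram, the curves are in minimal position in $C\smallsetminus(\mathbf z\cup\mathbf w)$, so every bigon, embedded or not, covers a basepoint.
This gives the second assertion.
\end{proof}

\subsection{Coherence.}
\label{ss:coherent}

A {\em positive chain} is a complex over $\mathcal R$ with a homogeneous basis $x_1,\dots,x_{2m+1}$ such that
\[
\partial x_{2k}=V^{c_k}x_{2k-1}+U^{d_k}x_{2k+1},\qquad\partial x_{2k\pm1}=0,\qquad c_k,d_k\ge1 .
\]
An L-space knot is positive or negative according to the sign of an L-space surgery slope, with the conventions of \cite[\S2.1]{GLV}.
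We use the following result of J.~and S.~Rasmussen \cite[\S3]{RR}, recorded in \cite[Theorem 2.2]{GLV}.
It extends a theorem of Ozsv\'ath and Szab\'o for knots in $S^3$ \cite{OSlens}.

\begin{thm}
\label{thm:RR}
Let $K$ be a knot in an L-space.
It is a positive L-space knot precisely when every spin$^c$ summand of $CFK_{\mathcal R}(K)$ is homotopy equivalent to a positive chain. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reversing the orientation of $\Sigma$ mirrors $K$ and reverses the orientation of $C$, so it suffices to treat the positive case.
Work in the reduced torus diagram, oriented so that $\wa\cdot\wb=+1$ in every block.
By Theorem \ref{thm:complex}, the blocks compute the spin$^c$ summands of $CFK_{\mathcal R}(K)$, and \eqref{eq:gr} holds for every bigon, with $\mu=1$.
The oriented boundary of a bigon from $x$ to $y$ runs along $\Ga$ from $x$ to $y$.
Consequently, its sides form an oriented loop exactly when $x$ is a negative intersection point.
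We then call the bigon coherent.

Suppose that $K$ is a positive L-space knot, and fix a block.
Its complex is homotopy equivalent to a positive chain.
Both differentials vanish modulo $(U,V)$, so the two complexes are isomorphic.
Along a positive chain, $\mathrm{gr}_w(x_i)$ strictly increases with $i$ and $\mathrm{gr}_z(x_i)$ strictly decreases.
The gradings therefore identify the points of $\wa\cap\wb$ with the $x_i$.
This identification respects the differential modulo $U$, since the values of $\mathrm{gr}_w$ are distinct, and likewise modulo $V$.

Consider any bigon from $x_i$ to $x_l$.
By \eqref{eq:gr}, it lowers each grading by at most one, so $l=i\pm1$.
Moreover, $n_{\mathbf w}=0$ if $l=i-1$, and $n_{\mathbf z}=0$ if $l=i+1$.
It is the only bigon between these two points, as $\wa$ and $\wb$ are lines in a plane, so it contributes a non-zero term to the differential.
Hence $i$ is even.
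The signs of the $x_i$ alternate and sum to $+1$, so $x_i$ is negative, and the bigon is coherent.

Conversely, suppose that every embedded bigon is coherent, and fix a block $(\wa,\wb)$.
By Proposition \ref{prop:tori}, we may take the lifts of $\Ga$ to be the horizontal lines at integer heights, all oriented alike.
An arc of $\wb$ between consecutive intersections with $\wa$ cobounds a bigon $B$ with $\wa$.
Say that $B$ lies above $\wa$; the other case is symmetric.
The horizontal lines cut the arc into subarcs, and the one through a highest point of $B$ cobounds a bigon $B'$ with the line just below that point.
This subarc projects to an embedded arc in an annulus of $C\smallsetminus\Ga$ with both ends on one boundary circle.
So $B'$ projects to an embedded bigon, which is coherent.
Both $B$ and $B'$ lie below $\wb$ near the highest point and above their horizontal sides, so $B$ is coherent as well.

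It follows that $\wb$ meets the points of $\wa\cap\wb$ in the reverse of their order $x_1,\dots,x_{2m+1}$ along $\wa$.
The only bigons in the block are then the $2m$ bigons between consecutive points, since the domain joining any other pair has multiplicities of both signs.
They run from each $x_{2k}$ to its two neighbors.

As $Y$ is an L-space, the differential that counts the bigons avoiding $\mathbf w$ has homology of dimension one, so it is injective on the span of the $x_{2k}$.
The same holds for $\mathbf z$.
No bigon avoids both sets.
Therefore each $x_{2k}$ emits exactly one bigon of each of the two types, and by injectivity, no two bigons of the same type end at the same point.
The types thus alternate along $\wa$, and the block is a positive chain, possibly after reversing the labels.
Theorem \ref{thm:RR} completes the proof.
\end{proof}


\section{Braided arcs and other examples.}
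\label{sec:examples}

We first prove Theorem \ref{thm:braid}, and then we exhibit families of almost strong diagrams.

\subsection{L-space knots in strong L-spaces.}

The argument transfers the finger move of \cite[Proposition 3.1]{GLV} to the torus diagram.

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Index the $\alpha$ curves so that some generator uses a point of $\alpha_g\cap\beta_g$.
Adding this point to a partial generator gives a generator, so the diagram is almost strong.
Being strong, it has exactly $|H_1(Y;\bZ)|$ generators.
Hence $Y$ is an L-space, and the two lines in each block meet once.

Let $z$ and $w$ be the endpoints of $\gamma$, and push $\beta_g$ along $\gamma$ and off its terminal endpoint.
This gives an almost strong diagram $D'$ of the knot, with the same $C$ and $\Ga$.
Take the annuli so thin that $\gamma$ misses the $B_l$ and that $\partial\gamma$ and $\gamma\cap\beta_g$ lie in $\Sigma_0$.
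The proof of Lemma \ref{lem:wind} shows that
\[
\Gamma_\gamma=(\beta_1\times\dots\times\beta_n\times\gamma)\cap C
\]
is a union of disjoint arcs, each of which projects monotonically onto $\gamma$, and that their orientation as a fiber of $F$ is the one induced by $\gamma$, up to an overall sign.
Replacing $\gamma$ in this formula by a thin strip $\gamma\times[-1,1]$, on which the $a_k$ depend only on the first coordinate, gives a strip $\Gamma_\gamma\times[-1,1]\subset C$.
Thus the torus diagram of $D'$ results from pushing $\Gb$ along the arcs of $\Gamma_\gamma$.

The crossings of $\Gamma_\gamma$ with $\Gb$ lie in the sheets, so they have a single sign.
Its crossings with $\Ga$ are the generators formed with $\gamma$ in place of $\beta_g$.
The splitting $TX\cong TC\oplus\bC^n$ shows that their signs in $C$ and in $X$ agree up to an overall factor, so they too have a single sign.

Fix a block $(\wa,\wb)$ before the finger move, and let $x$ be its intersection point.
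Each lift of an arc of $\Gamma_\gamma$ crosses each of the two lines at most once.
It creates new intersections exactly when it crosses $\wb$ first and $\wa$ afterwards.
All such lifts cut across the same quadrant at $x$, which is determined by the two crossing signs.
Being disjoint, they are nested about $x$, and each creates two adjacent intersection points.
After the move, the intersection points therefore occur in the same order along the two lines, moving away from $x$ along the sides of that quadrant.

The quadrant is the same in every block, so we can orient $\beta_g$ to make the two oriented orders opposite in all of them.
Removing bigons deletes points without reordering the rest.
Hence the reduced torus diagram of $D'$ is coherent, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Almost strong diagrams.}
\label{ss:range}

A knot exterior $M$ has Heegaard diagrams of the form $(\Sigma,\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_{g-1})$, where compressing $\Sigma$ along the $\beta$ curves gives $\partial M$.
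The definition of an almost strong diagram makes sense for these, and we call $M$ {\em almost strong} if it has one.
A {\em $(1,1)$ pattern} is a knot in a solid torus that is in 1-bridge position with respect to a boundary-parallel torus.

\begin{prop}
\label{prop:range}
Let $K$ be a knot in a rational homology sphere with almost strong exterior $M$.
\begin{enumerate}
\item
The knot $K$ and all of its satellites with $(1,1)$ patterns have almost strong diagrams.
\item
Every satellite of $K$ whose pattern is a 1-bridge braid has almost strong exterior.
\end{enumerate}
Moreover, Berge knots and iterated torus knots in $S^3$ have almost strong exteriors.
\end{prop}

\begin{proof}
(1) Such a satellite is the union of a boundary-parallel arc in $M$ and a boundary-parallel arc in the solid torus $N(K)$.
After an isotopy, the first arc is parallel to a short arc in one region of the diagram of $M$.
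Let $z$ and $w$ be its endpoints, and let $\beta_g$ bound a meridian disk of $N(K)$ that misses a disk of parallelism for the second arc.
This gives a diagram of the satellite with the same partial generators.
The core of $N(K)$ is a special case.

(2) Write the pattern as $\gamma\cup\delta$, where $\gamma\subset\partial N(K)$ is transverse to the meridians and $\delta$ lies in a meridian disk.
Let $\beta'$ bound a different meridian disk.
It meets $\gamma$, always with the same sign.
Isotope this configuration so that $\gamma$ becomes a short arc in one region, push $\gamma$ into the $\alpha$ handlebody, and attach a tube to $\Sigma$ along the pushed arc.
Closing up $\gamma$ over the tube gives a curve $\alpha'$.
Adding $\alpha'$ and $\beta'$ yields a diagram of the exterior of the satellite, in which we keep $\alpha_g$ as the discarded curve.
The curve $\alpha'$ meets no $\beta$ curve other than $\beta'$.
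So the new partial generators are the old ones together with a point of $\alpha'\cap\beta'$, and they all have the same sign.

The exterior of the unknot is almost strong, and cabling patterns are 1-bridge braids, so (2) covers iterated torus knots.
The exterior of a Berge knot is that of a simple knot in a lens space \cite{Berge}, that is, of a knot with a $(1,1)$ diagram whose curves $\alpha_1$ and $\beta_1$ meet with a single sign.
Attach a tube at the two basepoints, and let $\alpha_2$ run once over it in the complement of $\alpha_1$.
The result is an almost strong diagram of the exterior.
\end{proof}

Bowman, Taylor, and Zupan found hyperbolic Berge knots of arbitrarily large genus one bridge number \cite{BTZ}.
Iterated torus knots have unbounded tunnel number, because the Heegaard genus of a filling bounds the number of its JSJ pieces \cite{SS}.
This justifies the claims made in the introduction.

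Knots of tunnel number one give further examples.
Suppose that the exterior of $K$ is obtained from a genus two handlebody by attaching a 2-handle along a curve $R$, and let $m$ be a meridian of $K$ on the boundary of the handlebody, disjoint from $R$.
The $\beta$ curves $R$ and $m$, with basepoints on either side of $m$, give a diagram of $K$.
It can be taken almost strong as soon as either $R$ or $m$ meets the boundary of some disk of the handlebody, always with the same sign.
The $(1,1)$ knots arise when $m$ meets such a disk once.

We end with closed manifolds.

\begin{cor}
Let $Y$ be a rational homology sphere with an almost strong diagram.
Then $\dim\widehat{HF}(Y)$ is the geometric intersection number of $\Ga$ and $\Gb$ in $C\smallsetminus\mathbf w$.
The manifold $Y$ is an L-space if and only if these curves, once in minimal position in $C\smallsetminus\mathbf w$, cobound no bigon in $C$.
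This applies to the branched double cover of any link of non-zero determinant with a diagram that is one crossing change from alternating.
\end{cor}

\begin{proof}
Place $z$ next to $w$ and apply Theorem \ref{thm:complex}.
By Proposition \ref{prop:tori}, the curves meet in exactly $|H_1(Y;\bZ)|$ points if and only if they cobound no bigon in $C$.

Greene associates to a connected link diagram a Heegaard diagram of the branched double cover with a $\beta$ curve for each crossing, and changing a crossing alters only that curve \cite[\S3.3]{Greene}.
This Heegaard diagram is strong when the link diagram is alternating \cite[Corollary 3.5]{Greene}.
Let $\beta_g$ be the curve at the crossing to be changed, and let $\alpha_g$ be a curve that some generator of the strong diagram pairs with it.
The partial generators then have a single sign, and the crossing change does not affect them.
\end{proof}


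\end{document}
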